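\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Bad}{\mathbf{Bad}}

\begin{document}

\title{Schmidt Games and Holes in Resonant Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weil proved that the points of a diffuse space which are badly approximable by a suitable family of resonant sets form a winning set for Schmidt's game. We give a one-paragraph proof. The hypotheses provide, inside every ball, a ball of proportional radius without relevant resonant points, and it suffices to play at its center. We also derive the general forms of the theorem, for the modified, weak and absolute games, from one short lemma, and obtain the best possible winning parameter.
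\end{abstract}

\maketitle

\section{Introduction and Main Result}

\subsection{Introduction}
A real number is badly approximable if, for some $c>0$, it stays at distance at least $c/q^2$ from every fraction $p/q$. These numbers form a null set, but Schmidt \cite{Schmidt} showed that the set is winning for his game and therefore has full dimension. Replacing the fractions by other \emph{resonant sets} gives many sets of the same kind, such as badly approximable vectors on fractals and endpoints of geodesics that stay out of a cusp.

General criteria for such a set to be winning are due to Dani \cite{Dani} and Fishman \cite{Fishman} in Euclidean space, and to Weil \cite{Weil} in proper metric spaces. Weil's criterion has two hypotheses. Within any ball, the resonant points that matter at its scale lie in one set $S$ from a given collection; and the space has room to avoid every such $S$.

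The proofs known to us first move away from $S$. They must then convert distance from $S$ into distance from the resonant points, some of which lie just outside the current ball and need not belong to $S$. Fishman also keeps away from the boundary of the ball, and treats inner and outer points separately \cite[Lemma 1.1, Theorem 2.2]{Fishman}. Weil compares the two kinds of neighborhoods in a smaller ball, wins an auxiliary game, and simulates that game inside Schmidt's \cite[Theorems 2.8 and 2.4, Lemma 2.2]{Weil}. A third route is to win an absolute game, as in \cite[Theorem 2.5]{BFKRW} and \cite[Theorem 4.10]{KdS}, and then apply a transfer theorem such as the one in \cite[Section 4]{KL}.

We show that neither the conversion nor a second game is needed. As they stand, the two hypotheses give a \emph{hole}: a ball of proportional radius that contains no resonant point of the relevant sizes. Playing a slightly smaller concentric ball wins. Moving into holes is a standard way to avoid a fixed porous set (see \cite[Theorem 2.2]{FRS}), and matching sizes with turns goes back to Schmidt. Our observation is that these two devices already prove Weil's theorem.

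\subsection{Statement of the main result}
Let $(\bar X,d)$ be a metric space and $X\subset\bar X$ a nonempty complete subset, for instance a closed subset of a proper space. Write $B(x,\rho)$ for the closed ball in $\bar X$ and $\cN_\rho(Y)=\bigcup_{y\in Y}B(y,\rho)$. Fix $\sigma>0$ and $t_*\in\R$. A \emph{family} $\cF=(\Lambda,R_\lambda,s_\lambda)$ consists of resonant sets $R_\lambda\subset\bar X$ with sizes $s_\lambda\ge t_*$, for $\lambda\in\Lambda$. Put
\[
 \Bad_X(\cF)=\Big\{z\in X:\ \inf_{\lambda\in\Lambda}e^{\sigma s_\lambda}d(z,R_\lambda)>0\Big\},
 \qquad R(t)=\bigcup_{s_\lambda\le t}R_\lambda .
\]

Let $\cS$ be a nonempty collection of subsets of $\bar X$, let $b_*\ge0$ and set $\gamma=e^{-\sigma b_*}$. The following two conditions are required for all $x\in X$ and $t>t_*$, with $\rho=e^{-\sigma t}$. The set $X$ is \emph{$b_*$-diffuse with respect to $\cS$} if for every $S\in\cS$ there is $y\in X$ with
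\begin{equation}\label{diffuse}
 B(y,\gamma\rho)\subset B(x,\rho)\setminus\cN_{\gamma\rho}(S).
\end{equation}
The family is \emph{locally contained in $\cS$} if there is $S\in\cS$ with
\begin{equation}\label{local}
 B(x,\rho)\cap R(t)\subset S.
\end{equation}

\begin{theorem}\label{main}
If $X$ is $b_*$-diffuse with respect to $\cS$ and $\cF$ is locally contained in $\cS$, then $\Bad_X(\cF)$ is $\alpha$-winning for Schmidt's game on $X$, for every $0<\alpha<\gamma$.
\end{theorem}

This contains \cite[Theorem 1.1]{Weil}. There the $R_\lambda$ increase with their sizes, only finitely many have size below any given bound, and \eqref{local} is required of each $R_\lambda$ with $s_\lambda\le t$. Under those assumptions $R(t)$ is empty or is one of these $R_\lambda$, so \eqref{local} holds as stated here.

\medskip
\noindent\emph{Outline of the paper.}
Theorem \ref{main} is proved in Subsection \ref{sec:proof}. The rest of Section \ref{sec:games} proves the general forms \cite[Theorems 2.4 and 2.8]{Weil}, including the absolute winning property, and is independent of Subsection \ref{sec:proof}. Section \ref{sec:apps} gives the classical example and shows that the bound $\gamma$ cannot be improved. No result from the literature is used in the proofs.

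\section{Schmidt Games on Parameter Spaces}\label{sec:games}

\subsection{Schmidt's game}\label{sec:proof}
Fix $0<\alpha,\beta<1$. Bob and Alice alternately choose balls centered in $X$, whose intersections with $X$ must be nested. Bob starts with any ball. Each move of Alice multiplies the radius by $\alpha$, and each later move of Bob multiplies it by $\beta$. The \emph{outcome} is the unique point of $X$ in all the balls. A set is \emph{$\alpha$-winning} if, for every $\beta$, Alice can force the outcome into it.

\begin{proof}[Proof of Theorem \ref{main}]
Write Bob's balls as $B(x,\rho)$ with $\rho=e^{-\sigma t}$. After finitely many arbitrary moves we may assume that $t>t_*$ throughout. Alice takes $S$ from \eqref{local}, then $y$ from \eqref{diffuse}, and plays $B(y,\alpha\rho)$. The ball $B(y,\gamma\rho)$ lies in $B(x,\rho)\setminus S$, so it contains no point of $R(t)$. Hence the outcome $z$ satisfies
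\[
 d(z,R(t))\ge(\gamma-\alpha)e^{-\sigma t}
\]
for every $t$ played by Bob. These $t$ form an increasing arithmetic progression, so there is $M$ such that every interval $[s,s+M]$ with $s\ge t_*$ contains one of them. Taking $s=s_\lambda$ gives $d(z,R_\lambda)\ge(\gamma-\alpha)e^{-\sigma M}e^{-\sigma s_\lambda}$ for every $\lambda$.
\end{proof}

\begin{remark}
Other conventions cost only a factor $2$. Suppose that \eqref{diffuse} is known only after intersecting both sides with $X$, or that moves must obey Schmidt's formal rule $d(x,y)+\alpha\rho\le\rho$. Applying \eqref{diffuse} to $B(x,\rho/2)$ gives $y\in X$ with $d(x,y)\le\rho/2$ and $B(y,\gamma\rho/2)\subset B(x,\rho)\setminus S$. The same proof then works for $\alpha<\gamma/2$.
\end{remark}

\subsection{The modified, weak and absolute games}
For the rest of this section we use the general setting of \cite{Weil}, which builds on \cite{KW}. Let $\bar X$ be proper, $X\subset\bar X$ closed, $t_*\in\R\cup\{-\infty\}$ and $\Omega=X\times(t_*,\infty)$. Balls are replaced by compact sets $\bar\psi(x,t)\subset\bar X$, defined for $x\in\bar X$ and $t>t_*$, which are \emph{monotonic}:
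\[
 \bar\psi(x,t+s)\subset\bar\psi(x,t)\qquad(s\ge0).
\]
For $\omega\in\Omega$ the set $\psi(\omega)=\bar\psi(\omega)\cap X$ is assumed to be nonempty. For $Y\subset\bar X$ put $\bar\psi(Y,t)=\bigcup_{y\in Y}\bar\psi(y,t)$.

In each of the following games Bob chooses $\omega_k=(x_k,t_k)\in\Omega$, $k\ge1$, with $\omega_1$ arbitrary and $\psi(\omega_1)\supset\psi(\omega_2)\supset\cdots$. Points of $\bigcap_k\psi(\omega_k)$ exist by compactness, and we call them \emph{outcomes}. Alice wins if some outcome lies in her target set.

\begin{itemize}
\item[1.] \emph{The $\psi$-game} \cite{KW} has parameters $a,b>0$. Alice answers $\omega_k$ by $\omega'=(x',t_k+a)\in\Omega$ with $\psi(\omega')\subset\psi(\omega_k)$. Bob must then take $t_{k+1}=t_k+a+b$ and $\psi(\omega_{k+1})\subset\psi(\omega')$.

\item[2.] \emph{The weak game} \cite{Weil} has parameters $b\ge b_0>0$. Alice answers $\omega_k$ by an integer $m\ge1$ and a set $E_k$. Bob must then take
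\[
 b_0\le t_{k+1}-t_k\le mb,\qquad \psi(\omega_{k+1})\subset\psi(\omega_k)\setminus E_k,
\]
and Alice must leave him at least one such move. (Weil also lets Alice impose other conditions, which we do not need.)

\item[3.] \emph{The absolute game with respect to $\cS$} (compare \cite{McMullen,BFKRW}) is the weak game in which $m=1$ and each $E_k$ is empty or equals $\bar\psi(S,t_k+a_k)$ with $S\in\cS$ and $a_k\ge b$.
\end{itemize}

\subsection{Conditions on the resonant sets and strategies}
Let $\cF$ be a family with sizes $s_\lambda\ge s_*$, for some real $s_*>t_*$. Alice's target is
\[
 \Bad(\cF)=\{z\in X:\ \text{there is }c\ge0\text{ with }z\notin\bar\psi(R_\lambda,s_\lambda+c)\text{ for all }\lambda\}.
\]
Define $R(t)$ as before, so that $R(t)=\emptyset$ for $t<s_*$, and put $R(t,h)=R(t)\setminus R(t-h)$. The next lemma is the last step of the proof of Theorem \ref{main}, applied to one resonant point at a time.

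\begin{lemma}\label{sample}
Let $t_1<t_2<\cdots$ be real numbers that tend to infinity with bounded differences, let $t_0=-\infty$, and let $C\ge0$ satisfy $t_1+C>t_*$. If $z\in X$ and
\[
 z\notin\bar\psi\big(R(t_k)\setminus R(t_{k-1}),\,t_k+C\big)\qquad\text{for all }k\ge1,
\]
then $z\in\Bad(\cF)$.
\end{lemma}

\begin{proof}
Choose $M\ge0$ with $t_k\le\max\{t_{k-1},s_*\}+M$ for all $k\ge1$. Given $r\in R_\lambda$, let $k$ be the least index with $r\in R(t_k)$. Then $t_{k-1}<s_\lambda$, so $t_k\le s_\lambda+M$. Thus $\bar\psi(r,s_\lambda+M+C)$ lies in $\bar\psi(r,t_k+C)$, which does not contain $z$.
\end{proof}

\begin{theorem}\label{strategies}
Let $b_*>0$.
\begin{itemize}
\item[(a)] Suppose that for each $h>b_*$ there is $C(h)\ge0$ such that every $(x,t)\in\Omega$ admits $x'\in X$ with
\[
 \psi(x',t+h)\subset\psi(x,t)\setminus\bar\psi(R(t,h),t+C(h)).
\]
Then Alice wins the weak game for all $b\ge b_0=b_*$.
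\item[(b)] Suppose that there is $C\ge0$ such that every $(x,t)\in\Omega$ admits $x'\in X$ with
\[
 \psi(x',t+b_*)\subset\psi(x,t)\setminus\bar\psi(R(t),t+C).
\]
Then Alice wins the $\psi$-game for all $a\ge b_*$ and $b>0$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Alice fixes $m$ with $h=mb>\max\{b_*,t_1-s_*\}$ and always answers with $m$ and $E_k=\bar\psi(R(t_k,h),t_k+C(h))$. The hypothesis leaves Bob a move. Since $R(t_1-h)=\emptyset$, and $t_k-h\le t_{k-1}$ for $k\ge2$, we have $R(t_k)\setminus R(t_{k-1})\subset R(t_k,h)$ for all $k\geq1$. So Lemma \ref{sample} applies to every outcome.

(b) Alice answers $\omega_k$ by $(x',t_k+a)$. By monotonicity this move is legal and excludes $\bar\psi(R(t_k),t_k+C)$. Again Lemma \ref{sample} applies.
\end{proof}

\begin{remark}
This contains \cite[Theorem 2.4]{Weil}. Weil's $(b_*,n_*,L_*)$-diffuseness is the hypothesis of (a) with $C(h)$ a multiple of $h$ and with the larger set $R(t,n_*(h+L_*))$ in place of $R(t,h)$. His strong $b_*$-diffuseness is the hypothesis of (b) with $C$ a multiple of $b_*$. The strategy in (a) is his, with $s_*$ the least size, except that he allows $mb=t_1-s_*$. In that borderline case $m$ has to be increased, since otherwise the points of least size are never excluded.
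\end{remark}

\subsection{Diffuse spaces}
Let $\cS$ be a nonempty collection of subsets of $\bar X$, let $b_*,d_*>0$ and $l_*\ge0$. Weil's hypotheses are that the following hold for all $(x,t)\in\Omega$.
\begin{itemize}
\item[(i)] \emph{Diffuseness.} For each $S\in\cS$ there is $x'\in X$ with
\[
 \psi(x',t+b_*)\subset\psi(x,t)\setminus\bar\psi(S,t+b_*).
\]
\item[(ii)] \emph{Local containment.} Some $S\in\cS$ contains $\bar\psi(x,t+l_*)\cap R(t)$.
\item[(iii)] \emph{Separation.} If $r\in\bar X\setminus\bar\psi(x,t)$, then $\bar\psi(x,t+d_*)\cap\bar\psi(r,t+d_*)=\emptyset$.
\end{itemize}
Here (i) only gives information on $X$, so it need not produce a hole in $\bar X$. Instead Alice deals with each resonant point after a fixed delay $\tau=l_*+d_*$. The delay plays the role of the doubled ball in \cite[Theorem 4.10]{KdS}, and \eqref{delay} below is a time shift of an inclusion in Weil's proof.

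\begin{theorem}\label{general}
Assume \textup{(i)--(iii)}. Then Alice wins the $\psi$-game for all $a\ge b_*$ and $b>0$, and the absolute game with respect to $\cS$ for all $b\ge b_0\ge b_*$. Moreover, the hypothesis of Theorem \ref{strategies}\textup{(b)} holds with $b_*+\tau$ in place of both $b_*$ and $C$.
\end{theorem}

\begin{proof}
Given $(x,t)\in\Omega$, use (ii) to choose $S\supset\bar\psi(x,t-d_*)\cap R(t-\tau)$. (If $t-\tau\le t_*$, then $R(t-\tau)=\emptyset$ and we take any $S\in\cS$.) If $r\in R(t-\tau)$ and $\bar\psi(r,t)$ meets $\psi(x,t)$, then $r\in\bar\psi(x,t-d_*)$ by (iii), so $r\in S$. Hence
\begin{equation}\label{delay}
 \psi(x,t)\setminus\bar\psi(S,t+u)\subset\psi(x,t)\setminus\bar\psi(R(t-\tau),t+u)\qquad(u\ge0).
\end{equation}

When Bob plays $(x,t)$, Alice takes this $S$ and the point $x'$ from (i). In the $\psi$-game she plays $(x',t+a)$. In the absolute game she removes $\bar\psi(S,t+b)$, which leaves Bob the move $(x',t+b_0)$. By \eqref{delay}, with $u=b_*$ and $u=b$ respectively, no outcome lies in any $\bar\psi(R(t_k-\tau),t_k+u)$. Now apply Lemma \ref{sample} to the times $t_k-\tau$, with $C=\tau+u$.

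For the last assertion, combine (i) and \eqref{delay} at $(x,t+\tau)$ with $u=b_*$, and use $\psi(x,t+\tau)\subset\psi(x,t)$.
\end{proof}

This contains \cite[Theorem 2.8]{Weil}, and lowers the threshold for both games from $b_*+l_*+d_*$ to $b_*$. For $\bar\psi(x,t)=B(x,e^{-\sigma t})$, condition (iii) holds with $d_*=(\log2)/\sigma$. So in the setting of \cite[Theorem 1.1]{Weil}, with $b_*>0$, the set $\Bad_X(\cF)$ is also absolute winning with respect to $\cS$, and is $\alpha$-winning at the endpoint $\alpha=\gamma$.

\section{Applications}\label{sec:apps}

\subsection{Badly approximable vectors}
Let $\sigma=1+1/n$, and let $X\subset\R^n$ be closed and diffuse with respect to the affine hyperplanes. Choose $K\ge2^nn!$ with $\log K>t_*$, and for $q\in\N$ put $R_q=q^{-1}\Z^n$ and $s_q=\log(Kq)$. Then $\Bad_X(\cF)$ is the set of badly approximable vectors in $X$.

Condition \eqref{local} follows from the simplex argument of Davenport and Schmidt. Any $n+1$ affinely independent points of $R(t)$, with denominators $q_i\le e^t/K$, span a simplex of volume at least
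\[
 \frac1{n!\,q_0\cdots q_n}\ge\frac{K^{n+1}}{n!}\,e^{-(n+1)t}>(2e^{-\sigma t})^n,
\]
so they do not fit in a ball of radius $e^{-\sigma t}$. Theorem \ref{main} thus recovers the result of \cite{BFKRW} that these vectors form a winning set on $X$.

\subsection{The Bernoulli shift}
We show that $\gamma$ cannot be replaced by a larger number. Fix $0<\gamma<1$, and give $X=\bar X=\{0,1\}^{\N}$ the metric $d(w,w')=\gamma^n$, where $n$ is the length of the longest common prefix. Take $\sigma=1$, $t_*=0$, and let $\cS$ be the collection of singletons. For $n\ge1$, a ball of radius $\rho\in[\gamma^n,\gamma^{n-1})$ is a cylinder of length $n$. It splits into two balls of radius $\gamma\rho$, and $\cN_{\gamma\rho}(\{p\})$ meets at most one of them, for any $p$. So \eqref{diffuse} holds.

Let $\cF$ consist of one resonant set $\{p\}$, of size $1$. Then \eqref{local} holds and $\Bad_X(\cF)=X\setminus\{p\}$. Given $\gamma<\alpha<1$, take $\beta=\gamma/\alpha$ and let Bob play $B(p,\gamma^k/\alpha)$ at his $k$-th turn. This ball and Alice's answer, which has radius $\gamma^k$, are both cylinders of length $k$, so they coincide. Bob's next move is therefore legal, and the outcome is $p$. Hence $\Bad_X(\cF)$ is not $\alpha$-winning for any $\alpha>\gamma$.

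\end{document}
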